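\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}

\begin{document}

\title{Minimal tomography for multiphoton states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how much linear optics is needed to recover an arbitrary state of $N$ photons in $M$ modes from photon counts. Banchi, Kolthammer and Kim showed that at least $\binom{N+M}{N}-\binom{N+M-2}{M}$ interferometers on $M$ modes are required, and observed numerically that this many random ones suffice. We prove this for all $N$ and $M$.

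For a single interferometer with vacuum ancillas, we show that the least number of output modes has order $M+M^2/N$, and equals $4M-4$ when $N\ge 3M-7$. These bounds are attained by Haar-random unitaries. This proves the conjecture of the same authors that linearly many modes suffice when $N$ is of order $M$ or larger.

In both cases the proof degenerates the measurement to a non-unitary limit, where an interpolation problem can be solved exactly.
\end{abstract}
\maketitle

\noindent\textbf{\small Keywords:} {\small quantum state tomography; linear optics; informational completeness; polynomial interpolation; phase retrieval}

\noindent\textbf{\small AMS Subject Classification:} {\small 81P18; 81V80; 14N05; 42C15}

\section{Introduction}

Quantum state tomography is the recovery of a density matrix from the statistics of measurements. For states of several indistinguishable photons, the basic available measurement is a linear interferometer followed by photon counters. The unitaries realized in this way form a group of dimension $M^2$, where $M$ is the number of modes, whereas the dimension of the state space can be exponentially large in $M$. It is therefore not obvious how many such measurements are needed.

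To state the problem, fix $M\ge2$ and $N\ge1$, and let $E=\C^M$. The $N$-photon space is the symmetric power $\Sym^N E\subset E^{\otimes N}$. We write $v_1\cdots v_N$ for the orthogonal projection of $v_1\otimes\cdots\otimes v_N$ onto it, and $v^*=\langle\cdot,v\rangle\in E^*$. Throughout the paper,
\[
d_\ell=\dim\Sym^\ell E=\binom{\ell+M-1}{\ell}.
\]
An \textbf{interferometer with $K$ outputs}, where $K\ge M$, is a unitary $U\in\mathrm U(K)$ acting on $E\oplus\C^{K-M}$. The last $K-M$ input modes, called ancillas, are in the vacuum state. Let $v_i$ be the projection of $U^*e_i$ onto $E$, so that $\sum_{i}v_iv_i^*=\mathrm{id}_E$. For a density operator $\rho$ on $\Sym^NE$, the probability of the pattern of counts $\nu=(\nu_1,\dots,\nu_K)$, $|\nu|=N$, is
\begin{equation}\label{eq:prob}
\frac{N!}{\nu_1!\cdots\nu_K!}\,\langle\rho\, v^\nu,v^\nu\rangle,\qquad v^\nu=v_1^{\nu_1}\cdots v_K^{\nu_K}.
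\end{equation}
We call a family of interferometers \textbf{complete} if these probabilities determine every density operator $\rho$.

The systematic study of complete families is due to Banchi, Kolthammer and Kim \cite{BKK}. For $K=M$ they proved that a complete family has at least
\begin{equation}\label{eq:R}
R_N=\binom{N+M}{N}-\binom{N+M-2}{M}=d_N+d_{N-1}
\end{equation}
members, and they used unitary designs to obtain complete families with fewer than $\binom{N+M^2-1}{N}^2$ members. They also considered a single interferometer with ancillas, following \cite{TSS,OMES}. Their numerical experiments led them to two assertions.
\begin{enumerate}
\item[(I)] $R_N$ Haar-random interferometers with $M$ outputs form a complete family.
\item[(II)] When $N$ is comparable to $M$ or larger, a single Haar-random interferometer is complete with a number of outputs that grows linearly in $M$.
\end{enumerate}
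The first is reported as a numerical finding and the second is stated as a conjecture. Later work has produced other reconstruction schemes \cite{IW} and shadow protocols \cite{TCE}, and the count \eqref{eq:R} is used in experiments with random interferometers \cite{Exp}. To our knowledge, neither assertion has been proved. The cases that are understood are the following.

\begin{example}\label{ex:one}
(One photon) For $N=1$, an interferometer with $M$ outputs measures in an arbitrary orthonormal basis of $E$. Here $R_1=M+1$ is the familiar number of bases needed for tomography in dimension $M$, see e.g.\ \cite{WF}. A single interferometer is complete exactly when the operators $v_iv_i^*$ span all $M\times M$ matrices, so it needs $M^2$ outputs. Such an interferometer is complete for every $N$, by Lemma \ref{lem:span} below. Assertion (II) says that many photons make far fewer outputs sufficient.
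\end{example}

\begin{example}\label{ex:two}
(Two modes) For $M=2$, the space $\Sym^NE$ describes a spin $N/2$, and an interferometer with two outputs measures the spin along an axis. It is classical that $R_N=2N+1$ suitable axes suffice \cite{NY,Wal}. For a single interferometer, the computations in \cite{BKK} always found four outputs to be the minimum.
\end{example}

\subsection{Main contributions of our paper}

We prove both assertions, the second in a quantitative form that covers all $N$.
\begin{itemize}
\item The least size of a complete family without ancillas is exactly $R_N$, and almost every family of this size is complete (Theorem \ref{thm:one}).
\item Almost every interferometer with at least $r(2M-r)$ outputs is complete, where $r=2+\lfloor 3(M-2)/(N+2)\rfloor$. No interferometer with fewer than $4M-4$ outputs is complete (Theorem \ref{thm:two}).
\item Consequently, the least number of outputs of a complete interferometer lies between $\max\{2M,M^2/N\}$ and $4M+6M^2/N$. It is exactly $4M-4$ for $N\ge3M-7$ (Corollary \ref{cor:order}).
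\end{itemize}
For comparison, we also show that the number of outputs needed to distinguish pure states does not depend on $N$ (Corollary \ref{cor:pure}).

Two ingredients may be useful elsewhere. The first is a set of exactly $R_\ell$ points that satisfies a linear relation in degree $2\ell-1$ (Lemma \ref{lem:points}). It turns the interpolation problem behind (I) into the injectivity of a polarization operator. The second is a vanishing criterion for polynomials that are symmetric in two sets of variables (Lemma \ref{lem:vanish}).

\section{Interferometers without ancillas}

The aim of this section is to prove assertion (I). We begin with an algebraic form of completeness, which will serve for both problems.

\begin{definition}
Let $\A_\ell=\Sym^\ell E\otimes\Sym^\ell E^*$. With the symmetric product in each factor, $\A=\bigoplus_{\ell\ge0}\A_\ell$ is a commutative graded algebra. For a subspace $\fa\subset\A_1$, let $\fa^\ell\subset\A_\ell$ be the span of all products of $\ell$ elements of $\fa$. The \textbf{space of an interferometer} is $\spn\{v_i\otimes v_i^*:1\le i\le K\}\subset\A_1$.
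\end{definition}

\begin{lemma}\label{lem:span}
Interferometers with spaces $\fa_1,\dots,\fa_k$ form a complete family if and only if $\fa_1^N+\dots+\fa_k^N=\A_N$.
\end{lemma}

\begin{proof}
Identify $\A_N$ with the space of operators on $\Sym^NE$. The rank one operator $v^\nu(v^\nu)^*$ corresponds to $\prod_i(v_i\otimes v_i^*)^{\nu_i}$. So the sum in the statement is the span of the operators whose expectations appear in \eqref{eq:prob}. If it is all of $\A_N$, these expectations determine $\rho$. Otherwise, since the span contains the identity and is closed under adjoints, it is orthogonal to a traceless Hermitian operator $T\ne0$. For small $\varepsilon>0$, the states $d_N^{-1}\mathrm{id}\pm\varepsilon T$ then have the same statistics.
\end{proof}

For any basis $b=(b_1,\dots,b_M)$ of $E$, with dual basis $(b^1,\dots,b^M)$, put
\[
\ft(b)=\spn\{b_i\otimes b^i:1\le i\le M\}.
\]
This space contains the element $\iota=\sum_ib_i\otimes b^i$, which does not depend on $b$. If $b$ is orthonormal, then $b^i=b_i^*$, and $\ft(b)$ is the space of an interferometer with $M$ outputs. The next lemma allows us to disregard unitarity. ``Almost every'' always refers to Haar measure.

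\begin{lemma}\label{lem:generic}
\leavevmode
\begin{enumerate}
\item[(a)] Suppose that $\sum_{j=1}^k\ft(b^{(j)})^N=\A_N$ for some bases $b^{(1)},\dots,b^{(k)}$. Then almost every family of $k$ interferometers with $M$ outputs is complete.
\item[(b)] Let $K\ge M$. Suppose that $\fa^N=\A_N$ for some space $\fa$ spanned by $K$ tensors $p_i\otimes q_i$, with $p_i\in E$ and $q_i\in E^*$. Then almost every interferometer with $K$ outputs is complete.
\end{enumerate}
\end{lemma}

\begin{proof}
In both cases the hypothesis says that some maximal minor of a matrix of spanning vectors is nonzero.

In (a), this minor is a nonzero holomorphic function on $\mathrm{GL}_M(\C)^k$, so it does not vanish identically on the real form $\mathrm U(M)^k$. A nonzero real analytic function on this connected group is nonzero almost everywhere.

In (b), the minor is a nonzero polynomial in the $p_i$ and $q_i$. Substituting $p_i=u_i$ and $q_i=u_i^*$ gives a nonzero polynomial in the coordinates of $u_1,\dots,u_K$ and their conjugates. It is almost surely nonzero if the $u_i$ are independent standard complex Gaussian vectors. With $S=\sum_iu_iu_i^*$, the vectors $v_i=S^{-1/2}u_i$ have the same joint distribution as those of a Haar-random interferometer. The passage from $u_i\otimes u_i^*$ to $v_i\otimes v_i^*$ is induced by a graded automorphism of $\A$, and so preserves the spanning property.
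\end{proof}

We shall use two standard facts about polynomials in two sets of $M$ variables.

\begin{lemma}\label{lem:fischer}
\leavevmode
\begin{enumerate}
\item[(a)] If $T(z,w)$ is divisible by $\sum_iz_iw_i$ and $\sum_i\partial_{z_i}\partial_{w_i}T=0$, then $T=0$.
\item[(b)] If $\Gamma(u,w)$ is homogeneous of degree $\ell$ in $u$ and of degree $\ell-1$ in $w$, and $\sum_iw_i\partial_{u_i}\Gamma=0$, then $\Gamma=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Use the Fischer inner product, in which monomials are orthogonal and $\|x^\alpha\|^2=\alpha!$. Multiplication by a variable is adjoint to differentiation in that variable. In (a), write $T=(\sum_iz_iw_i)T'$. Then $\|T\|^2=\langle T',\sum_i\partial_{z_i}\partial_{w_i}T\rangle=0$. In (b), the operator $D=\sum_iw_i\partial_{u_i}$ satisfies $D^*D-DD^*=\sum_i(u_i\partial_{u_i}-w_i\partial_{w_i})$. Hence $\|D\Gamma\|^2=\|D^*\Gamma\|^2+\|\Gamma\|^2$.
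\end{proof}

We now construct the points at which we will interpolate. Let $\cP_m$ denote the space of polynomials of degree at most $m$ in a variable $s$. A \emph{form} is a homogeneous polynomial function on a vector space.

\begin{definition}
A finite set of integers is \textbf{alternating} if, when it is listed in increasing order, consecutive elements have opposite parity. It is \textbf{odd} or \textbf{even} according to the parity of its least element. For a finite set $S$ of integers, let $p_S(s)=\prod_{i\in S}(s-i)$.
\end{definition}

\begin{lemma}\label{lem:points}
Let $\ell\ge1$, $m=M-1$ and $L=2\ell+m$. Let $Y\subset\cP_m$ consist of the polynomials $p_S$, where $S$ runs through the alternating $m$-element subsets of $\{1,\dots,L\}$. Then the following hold.
\begin{enumerate}
\item[(a)] $|Y|=d_\ell+d_{\ell-1}=R_\ell$.
\item[(b)] No nonzero form of degree $\ell$ on $\cP_m$ vanishes on $Y$.
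\item[(c)] There are nonzero numbers $\lambda_p$, $p\in Y$, such that $\sum_{p\in Y}\lambda_pF(p)=0$ for every form $F$ of degree $2\ell-1$ on $\cP_m$.
\end{enumerate}
\end{lemma}

\begin{proof}
The odd alternating sets are the sets $\{k+2j_k:1\le k\le m\}$ with $0\le j_1\le\dots\le j_m\le\ell$. The even ones are the sets $\{k+1+2j_k:1\le k\le m\}$ with $0\le j_1\le\dots\le j_m\le\ell-1$. Counting them gives (a).

For (b), let $Y'(\ell,m)$ be the set of polynomials coming from the odd sets. We show by induction on $\ell+m$ that a form $F$ of degree $\ell$ on $\cP_m$ which vanishes on $Y'(\ell,m)$ is zero. This is clear for $\ell=0$, and for $m=0$, where $Y'(\ell,0)=\{1\}$. In general, the points with $j_m=\ell$ are the products $(s-L)p$ with $p\in Y'(\ell,m-1)$. By induction, $F$ vanishes on the hyperplane $(s-L)\cP_{m-1}$, so $F(p)=p(L)F'(p)$ for a form $F'$ of degree $\ell-1$. The remaining points make up $Y'(\ell-1,m)$ and satisfy $p(L)\neq0$. By induction again, $F'=0$.

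For (c), define $\sigma(S)$ for $m$-element sets $S$ as follows. It is $1$ on odd alternating sets, $(-1)^{m+1}$ on even alternating sets, and $0$ on all other sets. We claim that for all $i_0<\dots<i_m$, with $S'=\{i_0,\dots,i_m\}$,
\begin{equation}\label{eq:cocycle}
\sum_{k=0}^m(-1)^k\sigma(S'\setminus\{i_k\})=0.
\end{equation}
If $S'$ is alternating, only $k=0$ and $k=m$ contribute. One of the two resulting sets is odd and the other is even, and the terms cancel. If $S'$ is not alternating, some $i_h$ and $i_{h+1}$ have the same parity. Then only $k=h$ and $k=h+1$ can contribute. These terms cancel, because $\sigma$ depends only on the sequence of parities.

Let $\varepsilon_1,\dots,\varepsilon_L$ be the standard basis of $\C^L$, and let $\varepsilon_S$ be the wedge product of the $\varepsilon_i$, $i\in S$, in increasing order. Put $\omega=\sum_i\varepsilon_i$ and $\xi=\sum_S\sigma(S)\varepsilon_S$. Equation \eqref{eq:cocycle} says that $\omega\wedge\xi=0$. Hence $\xi=\omega\wedge\theta$ for some $\theta\in\Lambda^{m-1}\C^L$.

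Now let $F$ be a form of degree $2\ell-1$. The polynomial
\[
\Phi(x_1,\dots,x_m)=F\Big(\prod_{k}(s-x_k)\Big)\prod_{j<k}(x_k-x_j)
\]
is antisymmetric, and has degree at most $(2\ell-1)+(m-1)=L-2$ in each variable. The numbers $c_i=(-1)^i\binom{L-1}{i-1}$ satisfy $\sum_{i=1}^Lc_ig(i)=0$ for every polynomial $g$ of degree at most $L-2$. So the alternating $m$-linear form on $\C^L$ given by
\[
\Psi(\varepsilon_{i_1},\dots,\varepsilon_{i_m})=c_{i_1}\cdots c_{i_m}\Phi(i_1,\dots,i_m)
\]
vanishes whenever its first argument is $\omega$. It follows that $\Psi(\xi)=0$. This is the required relation, with
\[
\lambda_{p_S}=\sigma(S)\prod_{i\in S}c_i\prod_{i,j\in S,\ i<j}(j-i)\ne0. \qedhere
\]
\end{proof}

\begin{remark}
The set $Y$ has classical origins. By Gale's evenness condition \cite{Gale}, the complements of the alternating sets are the facets of a cyclic polytope of dimension $2\ell$. Simplicial polytopes are a known source of arithmetically Gorenstein sets of points, see \cite{MN}, and (c) is the Cayley--Bacharach relation of such a set, see \cite{EP}. Geometrically, Step 4 below shows that no nonzero section of the $\ell$th symmetric power of the tangent bundle of $\mathbb P^{M-1}$ vanishes on $Y$. Our choice of $Y$ follows the pairing between pure resolutions and vector bundles in \cite{ES}. Interpolation problems of this type on the plane are studied in \cite{CH}. None of these results is needed for the proof.
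\end{remark}

We can now prove our first main result.

\begin{theorem}\label{thm:one}
Let $M\ge2$ and $N\ge1$. Almost every family of $R_N$ interferometers with $M$ outputs is complete, and no smaller family of such interferometers is complete.
\end{theorem}

\begin{proof}
The lower bound is \cite[Theorem 2]{BKK}, and we recall the short argument. Write $\ft(b)=\C\iota\oplus\ft'$ with $\dim\ft'=M-1$. Then $\ft(b)^N\subset\iota\A_{N-1}+(\ft')^N$, and $\dim(\ft')^N\le\binom{N+M-2}{N}=d_N-d_{N-1}$. By Lemma \ref{lem:span}, a complete family of size $k$ satisfies
\[
d_N^2\le d_{N-1}^2+k(d_N-d_{N-1}),
\]
that is, $k\ge R_N$. We prove sufficiency in four steps.

\step{Step 1: Reduction to one degree at a time.}
It is enough to find, for each $\ell\ge1$, a family of $R_\ell$ bases $b^{(j)}$ such that
\begin{equation}\label{eq:level}
\A_\ell=\iota\A_{\ell-1}+\sum_j\ft(b^{(j)})^\ell.
\end{equation}
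Indeed, $R_\ell\le R_N$ for $\ell\le N$, so \eqref{eq:level} then holds on a nonempty Zariski open subset of $\mathrm{GL}_M(\C)^{R_N}$. These finitely many subsets have a common point. At that point, the inclusion $\iota\,\ft(b)^{\ell-1}\subset\ft(b)^\ell$ and induction on $\ell$ give $\sum_j\ft(b^{(j)})^\ell=\A_\ell$ for all $\ell\le N$. Lemma \ref{lem:generic}(a) then applies.

\step{Step 2: Collapsing each basis to a point.}
Fix $\ell$, identify $E$ with $\cP_{M-1}$, and let $Y\subset E$ be the set from Lemma \ref{lem:points}. For $p\in Y$ let $p^\perp=\{w\in E^*:w(p)=0\}$. We claim that it suffices to prove
\begin{equation}\label{eq:limit}
\A_\ell=\iota\A_{\ell-1}+\sum_{p\in Y}(p\otimes p^\perp)^\ell.
\end{equation}
Extend $p$ to a basis $(p,f_2,\dots,f_M)$, with dual basis $(f^1,\dots,f^M)$. For $\varepsilon\ne0$ consider the basis
\[
b_p(\varepsilon)=(p,\ p+\varepsilon f_2,\ \dots,\ p+\varepsilon f_M).
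\]
For $i\ge2$, its $i$th dual vector is $\varepsilon^{-1}f^i$. So $\ft(b_p(\varepsilon))$ contains the tensors $(p+\varepsilon f_i)\otimes f^i$, $2\le i\le M$. At $\varepsilon=0$ these tensors span $p\otimes p^\perp$. Spanning is an open condition, so \eqref{eq:limit} implies \eqref{eq:level} for the $R_\ell$ bases $b_p(\varepsilon)$, $p\in Y$, when $\varepsilon\neq0$ is small.

\step{Step 3: The dual problem.}
Let $\varphi$ be a linear functional on $\A_\ell$ that vanishes on the right-hand side of \eqref{eq:limit}. Put
\[
T(z,w)=\varphi(z^\ell\otimes w^\ell),\qquad z\in E,\ w\in E^*.
\]
This polynomial has degree $\ell$ in $z$ and in $w$. The tensors $z^\ell\otimes w^\ell$ span $\A_\ell$, so we have to show that $T=0$. In dual coordinates,
\[
\sum_i\partial_{z_i}\partial_{w_i}T(z,w)=\ell^2\,\varphi\big(\iota\cdot(z^{\ell-1}\otimes w^{\ell-1})\big)=0.
\]
By Lemma \ref{lem:fischer}(a), it therefore suffices to show that $T$ is divisible by $w(z)$. For $p\in Y$, the form $T(p,\cdot)$ vanishes on the hyperplane $p^\perp$. Hence
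\begin{equation}\label{eq:Gp}
T(p,w)=w(p)\,G_p(w),\qquad p\in Y,
\end{equation}
for certain forms $G_p$ of degree $\ell-1$ on $E^*$.

\step{Step 4: The quotients $G_p$ come from a single polynomial.}
Equip $\C^Y$ with the nondegenerate bilinear form $(f,g)\mapsto\sum_p\lambda_pf(p)g(p)$. Let $V_k\subset\C^Y$ be the space of restrictions of forms of degree $k$ on $E$. By Lemma \ref{lem:points}(b), restriction is injective in degree $\ell$, and hence also in degree $\ell-1$. By part (c) of that lemma, $V_\ell$ and $V_{\ell-1}$ are orthogonal. By part (a), their dimensions add up to $|Y|$. Therefore
\begin{equation}\label{eq:perp}
V_\ell^\perp=V_{\ell-1}.
\end{equation}
Consider the polynomial
\[
\Gamma(u,w)=\sum_{p\in Y}\lambda_p\,u(p)^\ell\,G_p(w),\qquad u,w\in E^*.
\]
By \eqref{eq:Gp},
\[
\sum_iw_i\partial_{u_i}\Gamma(u,w)=\ell\sum_{p\in Y}\lambda_p\,u(p)^{\ell-1}\,T(p,w).
\]
The right-hand side is zero, since $z\mapsto u(z)^{\ell-1}T(z,w)$ is a form of degree $2\ell-1$. Lemma \ref{lem:fischer}(b) gives $\Gamma=0$.

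The functions $p\mapsto u(p)^\ell$ span $V_\ell$. So $\Gamma=0$ and \eqref{eq:perp} show that each coefficient of $G_p$, as a function of $p$, belongs to $V_{\ell-1}$. In other words, $G_p(w)=T'(p,w)$ for a polynomial $T'(z,w)$ that is homogeneous of degree $\ell-1$ in $z$. For each $w$, the form $z\mapsto T(z,w)-w(z)T'(z,w)$ has degree $\ell$ and vanishes on $Y$. By Lemma \ref{lem:points}(b) it is zero. Thus $T$ is divisible by $w(z)$, which proves \eqref{eq:limit} and the theorem.
\end{proof}

\begin{remark}
Since $R_n\le R_N$ for $n\le N$, almost every family of $R_N$ interferometers is complete for all photon numbers $n\le N$ at once. It therefore determines every mixture of states with definite photon numbers at most $N$.
\end{remark}

\section{A single interferometer with ancillas}

We turn to assertion (II). By Lemmas \ref{lem:span} and \ref{lem:generic}(b), we need a small space $\fa\subset\A_1$ that is spanned by tensors of rank one and satisfies $\fa^N=\A_N$. In geometric terms, we ask for a linear projection of the Segre variety $\mathbb P^{M-1}\times\mathbb P^{M-1}$ that is $N$-normal. Any isomorphic projection has this property for sufficiently large $N$, by Serre's vanishing theorem. The difficulty is to control how large $N$ must be.

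We will use tensors obtained by evaluating a polynomial in two variables along $r$ parallel lines. This is a variant of the low-rank recovery schemes in \cite{Roth,FS}, and the case $r=2$ is related to the $4M-4$ measurements in \cite{BH}. Those works concern $\fa$ itself. To treat its powers, we let the lines coalesce and apply the following lemma.

\begin{lemma}\label{lem:vanish}
Let $m,N\ge1$ and $r\ge2$ satisfy
\begin{equation}\label{eq:cond}
(r-1)(N+2)>3(m-1).
\end{equation}
Let $F(x,y)$ be a polynomial in $x,y\in\C^N$ that is symmetric in $x$, symmetric in $y$, and of degree at most $m$ in each of the $2N$ variables. If
\begin{equation}\label{eq:jets}
(\partial_y^\alpha F)(x,x)=0\qquad\text{for all }x\in\C^N\text{ and all }\alpha\in\{0,\dots,r-1\}^N,
\end{equation}
then $F=0$.
\end{lemma}

\begin{proof}
Suppose that $F\neq0$.

\step{Step 1: Passing from roots to coefficients.}
For $x\in\C^N$ let $X_x=\prod_j(s-x_j)\in\cP_N$. A symmetric polynomial of degree at most $m$ in each variable is a polynomial of total degree at most $m$ in the elementary symmetric functions. We apply this in $x$ and in $y$, and homogenize using the coefficient of $s^N$. This gives a nonzero polynomial $\Phi$ on $\cP_N\times\cP_N$, homogeneous of degree $m$ in each argument, with
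\[
F(x,y)=\Phi(X_x,X_y).
\]
Expand $\Phi(X,X+\delta)$ into parts that are homogeneous in $\delta$. Let $G(X;\delta)$ be the nonzero part of lowest degree, and let $d$ be that degree. Then $0\le d\le m$, and $G$ is homogeneous of degree $2m-d$ in $X$. For $c\in\C$, homogeneity of $\Phi$ gives
\[
\Phi\big(X,X+t(\delta+cX)\big)=(1+tc)^m\,\Phi\Big(X,X+\frac{t}{1+tc}\,\delta\Big).
\]
Comparing the coefficients of $t^d$ yields $G(X;\delta+cX)=G(X;\delta)$. Write $G(X;\cdot,\dots,\cdot)$ for the symmetric $d$-linear form associated with $G(X;\cdot)$. The last identity shows that
\begin{equation}\label{eq:kernel}
G(X;\cdot,\dots,\cdot)\ \text{vanishes whenever one of its $d$ arguments is }X.
\end{equation}

\step{Step 2: Choosing a coefficient of $G$.}
Let $\delta_j=X_x/(s-x_j)$. For a multi-index $\alpha$ with $|\alpha|=d$, define the polynomial
\[
G_\alpha(x)=G\big(X_x;\delta_1^{[\alpha_1]},\dots,\delta_N^{[\alpha_N]}\big),
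\]
where $\delta^{[k]}$ means that the argument $\delta$ is repeated $k$ times.

If the $x_j$ are distinct, then $X_x,\delta_1,\dots,\delta_N$ span $\cP_N$. The scalar multiples of these $X_x$ are dense in $\cP_N$. So \eqref{eq:kernel} and $G\ne0$ imply that some $G_\alpha$ is nonzero. Among all such $\alpha$, fix one with $\sum_j\alpha_j^2$ minimal. Let $a=\alpha_i$ be its largest entry.

For $t\in\C^N$ we have $X_{x+t}-X_x=-\sum_jt_j\delta_j+O(|t|^2)$. By the choice of $d$,
\[
F(x,x+t)=(-1)^d\,G\Big(X_x;\sum_jt_j\delta_j\Big)+O(|t|^{d+1}).
\]
Therefore $(\partial_y^\alpha F)(x,x)=(-1)^d\,d!\,G_\alpha(x)$. Hypothesis \eqref{eq:jets} now forces
\begin{equation}\label{eq:ar}
a\ge r.
\end{equation}

\step{Step 3: $G_\alpha$ has low degree in $x_i$.}
We have $s\delta_i=X_x+x_i\delta_i$. By \eqref{eq:kernel}, replacing each of the $a$ arguments $\delta_i$ by $s\delta_i$ multiplies $G_\alpha$ by $x_i^a$. Now $s\delta_i$ does not depend on $x_i$, while $X_x$ and the remaining $d-a$ arguments have degree one in $x_i$. So $x_i^aG_\alpha$ has degree at most $(2m-d)+(d-a)$ in $x_i$, and
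\begin{equation}\label{eq:upper}
\deg_{x_i}G_\alpha\le2m-2a.
\end{equation}

\step{Step 4: $G_\alpha$ has many zeros in $x_i$.}
Let $l\ne i$, and suppose that $J=a-1-\alpha_l$ is positive. For $1\le j\le J$, the multi-index $\alpha-je_i+je_l$ has a smaller sum of squares than $\alpha$, the change being $2j(j-J-1)<0$. Hence $G_{\alpha-je_i+je_l}=0$. In the definition of $G_\alpha$, replace $J$ of the arguments $\delta_i$ by $\delta_i-\delta_l$. By multilinearity, the result is
\[
\sum_{j=0}^J(-1)^j\binom Jj\,G_{\alpha-je_i+je_l}=G_\alpha.
\]
On the other hand,
\[
\delta_i-\delta_l=(x_i-x_l)\prod_{k\ne i,l}(s-x_k).
\]
So $G_\alpha$ is divisible by $(x_i-x_l)^J$. These factors are pairwise coprime for different $l$, and thus
\begin{equation}\label{eq:lower}
\deg_{x_i}G_\alpha\ge\sum_{l\ne i}(a-1-\alpha_l)=(N-1)(a-1)-(d-a).
\end{equation}

Combining \eqref{eq:upper} and \eqref{eq:lower} gives $(N-1)(a-1)+3a\le2m+d\le3m$. This can be rewritten as $(a-1)(N+2)\le3(m-1)$, which contradicts \eqref{eq:cond} and \eqref{eq:ar}.
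\end{proof}

Our second main result follows.

\begin{theorem}\label{thm:two}
Let $M\ge2$ and $N\ge1$, and put $r=2+\big\lfloor\frac{3(M-2)}{N+2}\big\rfloor$.
\begin{enumerate}
\item[(a)] If $K\ge r(2M-r)$, then almost every interferometer with $K$ outputs is complete.
\item[(b)] If an interferometer with $K$ outputs is complete, then
\[
K\ge\max\Big\{4M-4,\ \ 2M-1+\frac{(M-1)^2}{N}\Big\}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Proof of (a). Put $m=M-1$. Then $2\le r\le M$, and \eqref{eq:cond} holds. Identify both $E$ and $E^*$ with $\C^M$, and let $\gamma(x)=(1,x,\dots,x^m)$ for $x\in\C$. Consider
\[
\fa_0=\spn\{\gamma(x)\otimes\gamma^{(j)}(x):x\in\C,\ 0\le j<r\}\subset\A_1,
\]
where $\gamma^{(j)}$ is the $j$th derivative. Let $\varphi$ be a linear functional on $\A_N$ that vanishes on $\fa_0^N$, and put
\[
F(x,y)=\varphi\Big(\prod_{i=1}^N\big(\gamma(x_i)\otimes\gamma(y_i)\big)\Big),\qquad x,y\in\C^N.
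\]
The product equals $\gamma(x_1)\cdots\gamma(x_N)\otimes\gamma(y_1)\cdots\gamma(y_N)$. So $F$ is symmetric in $x$ and in $y$, and it satisfies all the hypotheses of Lemma \ref{lem:vanish}. Hence $F=0$. The vectors $\gamma(x)$ span $\C^M$, so $\varphi=0$. We conclude that $\fa_0^N=\A_N$.

For $h\ne0$ let
\[
\fa_h=\spn\{\gamma(x)\otimes\gamma(x+jh):x\in\C,\ 0\le j<r\}.
\]
For $j<r$, the divided difference of $y\mapsto\gamma(x)\otimes\gamma(y)$ at $x,x+h,\dots,x+jh$ lies in $\fa_h$. As $h\to0$ it tends to $\gamma(x)\otimes\gamma^{(j)}(x)/j!$. Finitely many products of these limits span $\A_N$, so $\fa_h^N=\A_N$ for small $h\neq0$.

It remains to compute $\dim\fa_h$. The linear functionals on $\A_1$ correspond, through their values on $\gamma(x)\otimes\gamma(y)$, to the polynomials in $(x,y)\in\C^2$ of degree at most $m$ in each variable. Those vanishing on $\fa_h$ are the multiples of $\prod_{j<r}(y-x-jh)$, and they form a space of dimension $(M-r)^2$. Therefore
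\[
\dim\fa_h=M^2-(M-r)^2=r(2M-r)\ge M.
\]
Since $\fa_h$ is spanned by tensors of rank one, it has a basis of such tensors. We repeat some of them if $K>r(2M-r)$, and apply Lemma \ref{lem:generic}(b).

Proof of (b). Let $\fa$ be the space of a complete interferometer, so that $\dim\fa\le K$ and $\fa^N=\A_N$. Regard the functionals on $\A_1$ as $M\times M$ matrices. The matrices of rank at most two form a projective variety of dimension $4M-5$ \cite[Proposition 12.2]{Har}. If $K\le4M-5$, this variety meets the annihilator of $\fa$, which has codimension at most $K$. So $\fa$ is annihilated by a nonzero functional $f_1\otimes g_1-f_2\otimes g_2$. We may assume that $g_1\ne0$, and that either $f_1,f_2$ are linearly independent, or $f_1\ne0=f_2$.

Each $f_j\otimes g_j$ extends to an algebra homomorphism $\A\to\C$, whose restriction to $\A_N$ is $f_j^N\otimes g_j^N$. The two homomorphisms agree on $\fa$, and hence on $\fa^N=\A_N$. But $f_1^N\otimes g_1^N\ne f_2^N\otimes g_2^N$ in either of the two cases. This contradiction proves $K\ge4M-4$.

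Finally, $\dim\fa^N\le\binom{N+K-1}{N}$ and $\dim\A_N=d_N^2$, so
\[
\prod_{i=1}^N\Big(1+\frac{K-1}{i}\Big)\ge\prod_{i=1}^N\Big(1+\frac{M-1}{i}\Big)^2.
\]
For some $i\le N$, the $i$th factor on the left is at least the $i$th factor on the right. This means that $K-1\ge2(M-1)+(M-1)^2/i$, which gives the second bound.
\end{proof}

\begin{corollary}\label{cor:order}
Let $K(N,M)$ be the least number of outputs of a complete interferometer.
\begin{enumerate}
\item[(a)] $\max\{2M,M^2/N\}\le K(N,M)\le4M+6M^2/N$.
\item[(b)] If $N\ge M$, then almost every interferometer with $8M$ outputs is complete.
\item[(c)] If $N\ge3M-7$, then $K(N,M)=4M-4$, and almost every interferometer with $4M-4$ outputs is complete.
\end{enumerate}
\end{corollary}

\begin{proof}
For (a), use $4M-4\ge2M$ and $2M-1+(M-1)^2/N\ge M^2/N$, together with $r(2M-r)\le2Mr$ and $r\le2+3M/N$. In (b) we have $r\le4$, and in (c) we have $r=2$.
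\end{proof}

\begin{remark}
Part (b) proves assertion (II). Part (a) shows that linearly many outputs suffice precisely when $N$ is at least of order $M$. Part (c) explains the value four in Example \ref{ex:two}, and gives $K(N,3)=8$ for all $N\ge2$.

The parameter count in \cite{BKK} suggests that about $2M$ outputs suffice when $N$ is much larger than $M$, although the numerical values found there are higher. Theorem \ref{thm:two}(b) shows that this count is not a sufficient condition. The correct limiting value is $4M-4$.
\end{remark}

For pure states, the dependence on $N$ disappears. A system of vectors $(x_i)$ in a Hilbert space \emph{does phase retrieval} if the numbers $|\langle f,x_i\rangle|$ determine every vector $f$ up to a unimodular factor. F\"uhr and Oussa \cite[Lemma 5]{FO} proved that if $(x_i)$ and $(y_j)$ do phase retrieval, then so does $(x_i\otimes y_j)$ in the tensor product. This has the following consequence.

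\begin{corollary}\label{cor:pure}
For every $N\ge1$, an interferometer distinguishes any two pure $N$-photon states if and only if its vectors $v_1,\dots,v_K$ do phase retrieval in $E$.
\end{corollary}

\begin{proof}
If the $v_i$ do phase retrieval, then by the cited lemma and induction so do the tensors $v_{i_1}\otimes\cdots\otimes v_{i_N}$. For a symmetric tensor $\psi$, the inner product with such a tensor equals $\langle\psi,v^\nu\rangle$, where $\nu$ counts the indices. So \eqref{eq:prob} determines $\psi$ up to a phase.

Conversely, suppose that $|\langle z,v_i\rangle|=|\langle z',v_i\rangle|$ for all $i$, and that $z'$ is not a unimodular multiple of $z$. Since $\sum_iv_iv_i^*=\mathrm{id}_E$, the two vectors have the same norm, which we may take to be one. Then $z^{\otimes N}$ and $(z')^{\otimes N}$ are different pure states with the same statistics.
\end{proof}

A generic system of $4M-4$ vectors does phase retrieval in $\C^M$ \cite{CEHV}, so $4M-4$ outputs distinguish the pure states for every $N$. Fewer vectors are sometimes enough, for instance eleven when $M=4$ \cite{Vin}. By Theorem \ref{thm:two}(b), no such saving is possible for mixed states.

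\section*{Concluding remarks}

Our theorems concern exact probabilities and almost every choice of unitaries. The configurations used in the proofs are explicit, but they are not unitary, and Lemma \ref{lem:generic} loses all control of condition numbers. It would be of practical interest to find explicit, well-conditioned families of size $R_N$.

Two counting problems also remain. For $2\le N<3M-7$, our results determine $K(N,M)$ in general only up to a constant factor. We also have not treated families of several interferometers with $M<K<K(N,M)$ outputs each. For these, \cite{BKK} gives a lower bound by a parameter count, which by Theorem \ref{thm:two}(b) is not always attained. What is the least size of a complete family in this intermediate range?

\end{document}
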